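\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{linearization_theorem}{Linearization Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\M{{\mathcal M}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{Convex Hulls and Linearization for Similarity Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose the attractor of the maps $f:z\to sz-1$ and $g:z\to sz+1$ is connected, and let
$K$ be its filled set. For $s$ on the boundary of the connectedness locus, Calegari and
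Walker showed that $f^{-1}$ and $g^{-1}$ induce a map of the circle of prime ends of $\C-K$
which is conjugate to a piecewise linear map of constant slope. Their proof uses the theory
of Lorenz maps and a computer-assisted bound on $|s|$. We give a short proof that uses the
convex hull of $K$ instead. It needs no bound on $|s|$, and applies whenever the
circle map is defined.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A complex number $s$ with $0<|s|<1$ determines a {\em similarity pair}, consisting of the
contractions $f:z\to sz-1$ and $g:z\to sz+1$. Its {\em attractor} $\Lambda$ is the compact
set of all sums $\sum_{j\ge 0}\pm s^j$, and satisfies $\Lambda=f\Lambda\cup g\Lambda$.
The parameters with connected attractor form the set $\M$ of Barnsley--Harrington \cite{BH};
see e.g.\/ \cite{Bousch,Bandt,CKW} for its later history. We write $\partial\M$ for the set of
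points of $\M$ that are limits of parameters outside $\M$.

Calegari--Walker \cite{CW} recently attached a circle map to each $s\in\partial\M$, and showed
that up to conjugacy it is described by two numbers, a slope and an angle. The purpose of this
paper is to give a simpler proof of their theorem.

\subsection{Uniformization and the Circle Map}

For $s\in\M$ let $\Omega$ be the unbounded component of $\C-\Lambda$, and let $K:=\C-\Omega$.
The Riemann map of $\Omega$ gives a parameterization $u:S^1\to\partial K$. A {\em splitting}
is a division of $S^1$ into two closed semicircles $J_f,J_g$ with $u(J_f)\subset fK$ and
$u(J_g)\subset gK$. If one exists then $s$ is {\em splittable}, and we rotate so that $J_f$ is
the left half and $J_g$ the right half. The halves meet in $\ell:=\{i,-i\}$.

The maps $f^{-1}$ and $g^{-1}$ lift through $u$ to maps $J_f\to S^1$ and $J_g\to S^1$; see
\S~\ref{subsection:branches}. These are the two branches of a map $H:S^1\to S^1$, which is
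two-valued on $\ell$.

\subsection{Statement of the Main Theorem}

By a {\em coordinate} we mean an orientation-preserving homeomorphism
$\sigma:S^1\to\R/2\pi\Z$ with $\sigma(-x)=\sigma(x)+\pi$ and $\sigma(J_g)=[-\pi/2,\pi/2]$.

\begin{linearization_theorem}
Every $s\in\partial\M$ is splittable. For any splittable $s\in\M$ and any splitting, there
is a unique triple, consisting of $\lambda\in[1,2]$, $\theta\in\R/2\pi\Z$ and a coordinate
$\sigma$, for which the branches of $\sigma H\sigma^{-1}$ are
$$\xi\to\lambda\xi+\theta \text{ on } [-\pi/2,\pi/2],\qquad
\xi\to\lambda(\xi-\pi)+\theta+\pi \text{ on } [\pi/2,3\pi/2].$$
Moreover $\lambda\ge|s|^{-1}$.
\end{linearization_theorem}

The partial actions of $f$ and $g$ on $S^1$ are by definition the inverses of the branches, so
they are linearized too. Theorem~5.2 of \cite{CW} is the case where $s\in\partial\M$, or $s$ is
splittable with $|s|<1/\sqrt2$. The remaining splittable parameters are left open in the remark
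that follows its proof.

The proof in \cite{CW} starts from a semiconjugacy supplied by kneading theory. To show that
no interval is collapsed, it distinguishes two cases according to the number of
discontinuities of a quotient of $H$. One case uses a conjugacy theorem for nonrenormalizable
Lorenz maps, and the other an analysis of how collapsed intervals return. Both need
$|s|<1/\sqrt2$. To obtain this strict inequality on $\partial\M-\{\pm i/\sqrt2\}$ takes
a computer-assisted appendix, with four kinds of certificate.

We replace these steps by two observations about the convex hull $C$ of $K$. If $K=C$ then
arclength is the required coordinate. Otherwise the segments of $\partial C-K$ close off arcs of
$S^1$, which we call {\em bays}.
\begin{enumerate}
\item Every bay is eventually mapped onto one of the two bays that meet $\ell$. Since $C$ has
finite perimeter, the semiconjugacy cannot collapse these two bays.
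\item A disk touching $K$ from outside is blown up by the dynamics to a half-plane. Hence the
orbits of a dense set of points approach $\partial C$, and the iterates of any arc must
reach $\ell$ by stretching in from the edge of a bay.
\end{enumerate}
Together they show that nothing is collapsed. This is the content of \S~\ref{section:hull} and
Proposition~\ref{proposition:support}.

The other ingredients are not new, but we prove them, so as to depend only on
classical facts about the Riemann map. The construction of $H$ and the estimate
\eqref{equation:growth} are from \cite{CW}, and the existence of a splitting rests on the
method of traps of Calegari--Koch--Walker \cite{CKW}. The measure in
\S~\ref{subsection:measure} is that of Milnor--Thurston \cite{MT}; constant slope models go back
to Parry \cite{Parry}. Lemma~\ref{lemma:bays}(2) is close to an observation of
Tetenov--Davydkin \cite{TD}, that under a separation condition all sides of the convex hull of
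a self-similar set are images of finitely many of them.

The proof is complete at the end of \S~\ref{section:linearization}. As a supplement, in
\S~\ref{section:cut} we derive from it the other main result of \cite{CW}, the Cut Point Theorem.

\section{Dynamics on the circle}\label{section:circle}

\subsection{The Riemann map}

Fix $s\in\M$. We have $K=-K$ and $\partial K\subset\Lambda$. Since $\Omega$ is connected,
unbounded and disjoint from $f\Lambda$, it lies in $f\Omega$. Thus $f^{-1}\Omega\subset\Omega$
and $fK\subset K$, and likewise for $g$.

Let $\Delta:=\{|\zeta|>1\}$ and let $u:\Delta\to\Omega$ be a conformal isomorphism fixing
$\infty$. It is odd, because $K=-K$. We use three classical facts. A connected attractor of
finitely many contracting similarities is locally connected (Hata \cite{Hata}). So is the
boundary of any complementary component of a locally connected plane continuum (Torhorst; see
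\cite{Whyburn}, Chapter~VI). The Riemann map of a domain with locally connected boundary extends
continuously to the circle (Carath\'eodory; see \cite{Pommerenke}, Theorem~2.1).

Thus $u$ is continuous on $\overline\Delta$, with $u(S^1)=\partial K$. By Schwarz reflection
it is not constant on any arc.

\begin{lemma}[Small sets]\label{lemma:small}
Let $A_n\subset\overline\Delta$ be connected sets whose images $u(A_n)$ are uniformly bounded.
If $\diam u(A_n)\to0$ then $\diam A_n\to0$.
\end{lemma}
\begin{proof}
Otherwise a subsequence of the closures converges in the Hausdorff metric to a nondegenerate
continuum on which $u$ is constant. Points of $\Omega$ have only one preimage, so this continuum
lies in $S^1$ and contains an arc, which is impossible.
\end{proof}

In particular, a path in $\Omega$ that converges to a point of $K$ lifts to a path in $\Delta$
that converges to some $x\in S^1$. We say that the path {\em lands} at $x$.

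\subsection{Splitting the circle}

The next lemma is the only place where $\partial\M$ plays a role.

\begin{lemma}[Splitting; \cite{CW,CKW}]\label{lemma:splitting}
Every $s\in\partial\M$ is splittable.
\end{lemma}
\begin{proof}
Let $U_f:=\{x\in S^1: u(x)\notin gK\}$ and $U_g:=-U_f$. These sets are open. They satisfy
$u(U_f)\subset f\Lambda$ and $u(U_g)\subset g\Lambda$, so they are disjoint. They are nonempty,
because a leftmost point of $K$ is not in $gK=fK+2$.

We claim that no pair $x_1,x_2\in U_f$ links a pair $y_1,y_2\in U_g$. Suppose otherwise. Let
$R_f$ be the union of the two arcs $u([x_j,2x_j])$, and $R_g$ the union of the two arcs
$u([y_j,2y_j])$. Then $R_f$ is at positive distance from $R_g\cup g\Lambda$, and $R_g$ from
$R_f\cup f\Lambda$.

Take $s'\notin\M$ close to $s$. The two pieces $\Lambda'_f,\Lambda'_g$ of its attractor
$\Lambda'$ are Hausdorff close to $f\Lambda,g\Lambda$. The latter sets meet, so
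$\delta:=\dist(\Lambda'_f,\Lambda'_g)$ is small. Call a set {\em $\epsilon$-chained} if any two
of its points are joined by a finite sequence in the set with steps $\le\epsilon$. If $\Lambda'$
is $\epsilon$-chained then its pieces are $|s'|\epsilon$-chained, and so $\Lambda'$ is
$\max(|s'|\epsilon,\delta)$-chained. Iterating, we see that $\delta>0$, since $\Lambda'$ is
disconnected, and that the pieces are $|s'|\delta$-chained.

So there is a polygonal path from near $u(x_1)$ to near $u(x_2)$ with vertices in $\Lambda'_f$
and edges shorter than $\delta$, and a similar path for $y_1,y_2$ and $\Lambda'_g$. They are
disjoint, since a common point would be closer than $\delta/2$ to both pieces. Attach them to
$R_f$ and $R_g$ respectively by short segments. For $s'$ close enough to $s$ this gives two
disjoint paths in the closed Jordan domain bounded by $u(\{|\zeta|=2\})$, with linked endpoints
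on its boundary. This contradiction proves the claim.

Now fix $x\in U_f$. On the positively oriented arc from $x$ to $-x$, the claim says that all
points of $U_f$ precede all points of $U_g$. Let $c$ be the supremum of the former. By
symmetry the open set $U_f$ misses the semicircle from $c$ to $-c$, which we take as $J_g$.
\end{proof}

\subsection{The two branches}\label{subsection:branches}

From now on $s$ is splittable and a splitting is fixed. Define injective holomorphic maps
$\Delta\to\Delta$ by $\phi_f:=u^{-1}f^{-1}u$ and $\phi_g:=u^{-1}g^{-1}u$. They are related by
$\phi_g(\zeta)=-\phi_f(-\zeta)$.

\begin{lemma}[Branches]\label{lemma:branches}
The map $\phi_f$ extends continuously to $\overline\Delta$. It takes $J_f$ into $S^1$, and is an
orientation-preserving embedding on the interior of $J_f$.
\end{lemma}
\begin{proof}
To extend to $x\in S^1$, apply Lemma~\ref{lemma:small} to the sets
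$\phi_f(\Delta\cap\{|\zeta-x|<1/n\})$. If $x\in J_f$ then $u\phi_f(x)=f^{-1}u(x)\in K$, so
$\phi_f(x)\in S^1$. By reflection $\phi_f$ continues holomorphically across the interior of
$J_f$, preserving each side of $S^1$. The continuation is open, and injective off $S^1$.
Hence it is injective, and preserves the orientation of $S^1$.
\end{proof}

\begin{definition}[Circle map]
The map $H$ is $\phi_f$ on $J_f$ and $\phi_g$ on $J_g$. An {\em orbit} is a sequence $x_n$ in
which each $x_{n+1}$ is a value of $H(x_n)$.
\end{definition}

If a path lands at $x\in J_f$ then its image under $f^{-1}$ lands at $\phi_f(x)$, so this is the
map defined in \cite{CW}.

\section{The convex hull}\label{section:hull}

Let $C$ be the convex hull of $K$, and put
$$d:=\diam K,\qquad V:=u^{-1}(\C-C),\qquad X:=\overline V\cap S^1.$$
Since $fC\cup gC\subset C$, both $\phi_f$ and $\phi_g$ take $V$ into itself. Therefore
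$HX\subset X$.

\subsection{Tangent disks}

\begin{lemma}[Orbits approach the hull]\label{lemma:approach}
There is a dense set of points $x\in S^1$ such that every orbit of $x$ accumulates only on $X$.
\end{lemma}
\begin{proof}
Given $z\in\Omega$, choose a nearest point $p\in K$. The segment from $z$ to $p$ lands at some
$x\in S^1$. As $u^{-1}(z)$ tends to a given point of $S^1$, so does $x$, by
Lemma~\ref{lemma:small}. Thus such points $x$ are dense.

Let $x_n$ be an orbit of $x$. Apply the corresponding maps $f^{-1},g^{-1}$ to the open disk with
center $z$ and radius $|z-p|$. At time $n$ we get a disk in $\Omega$ with center $z_n$ and radius
$r_n\to\infty$, and a radial segment from $z_n$ to $p_n:=u(x_n)$ that lands at $x_n$. Write
$z_n=p_n+r_nv_n$ with $|v_n|=1$. For $q\in K$ the inequality $|q-z_n|\ge r_n$ gives
$$\langle q-p_n,v_n\rangle\le\frac{|q-p_n|^2}{2r_n}\le\frac{d^2}{2r_n}.$$
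The bound $d^2/2r_n$ then holds for all $q\in C$, so $p_n+(d^2/r_n)v_n\notin C$. For large $n$
this point is on the radial segment, and the part between it and $p_n$ lifts to a path from
$V$ to $x_n$. Hence $\dist(x_n,V)\to0$ by Lemma~\ref{lemma:small}.
\end{proof}

\subsection{Bays}

Suppose $K$ is not convex. Then $C$ has interior, since $K$ is connected, and
$\partial C\not\subset K$, since $\Omega$ is connected. The extreme points of $C$ belong to $K$,
so each component of $\partial C-K$ is an open straight segment with ends in $K$.

\begin{definition}[Lids and bays]
A {\em lid} is a component $L$ of $\partial C-K$; we write $|L|$ for its length. It lifts to a
crosscut $\tilde L$ that divides $\Delta$ into an unbounded domain and a bounded domain $W_L$.
The boundary of $W_L$ consists of $\tilde L$ and a closed arc of $S^1$. The interior of this arc is
the {\em bay} $B_L$.
\end{definition}

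A bay determines its lid, since $u$ takes the ends of $B_L$ to those of $L$.

\begin{lemma}[Bays map to bays]\label{lemma:bays}
Suppose $K$ is not convex.
\begin{enumerate}
\item The bays are exactly the components of $S^1-X$.
\item If $B_L$ misses $\ell$ then $HB_L$ is a bay, with a lid of length $|L|/|s|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $V$ is connected, unbounded and disjoint from $\tilde L$. So $V$ misses $W_L$, and $X$
misses $B_L$. The ends of $B_L$ are in $X$, because $\tilde L\subset\overline V$. Conversely,
given $x\in S^1-X$, move radially outward from $x$ until first meeting $\overline V$. This
happens at a point of some $\tilde L$. Near that point one side of $\tilde L$ lies in $V$, so the
other side, from which we arrive, lies in $W_L$. Thus $x\in\overline{W_L}$, and so $x\in B_L$.
This proves (1).

For (2), say $B_L\subset J_f$. The ends of $L$ are then in $fK$, so
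$L\subset fC\cap\partial C\subset\partial(fC)$. Thus $L':=f^{-1}L$ is a segment in
$\partial C\cap\Omega$ with ends in $K$, that is, a lid. The bounded domain $\phi_f(W_L)$ misses
$\tilde L'$ and has its boundary in $\tilde L'\cup S^1$. So it equals $W_{L'}$, and
$HB_L=B_{L'}$.
\end{proof}

\section{Linearization}\label{section:linearization}

\subsection{Counting laps}\label{subsection:measure}

The {\em depth} of $x\in S^1$ is the least $n\ge0$ with $H^nx\in\ell$, if there is one. Let
$a_n\le2^{n+1}$ be the number of points of depth $n$. For $n\ge1$ the points of depth $<n$ cut
$S^1$ into $l_n:=a_0+\dots+a_{n-1}$ open arcs, the {\em $n$-laps}.

On an $n$-lap $I$ the map $H^n$ is an orientation-preserving embedding that lowers depth by
$n$, and $uH^n=w^{-1}u$ for a word $w$ of length $n$ in $f$ and $g$. Therefore
\begin{equation}\label{equation:growth}
\diam u(I)\le|s|^nd,\qquad\text{and so}\qquad l_n\ge|s|^{-n},
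\end{equation}
because the $l_n$ paths $u|_{\overline I}$ make up a loop of diameter $d$. Also
$a_{n+m}\le l_na_m$, so $l_{n+m}\le l_n(1+l_m)$ and the sequence $1+l_n$ is submultiplicative.
It follows that
$$\lambda:=\lim_{n\to\infty}l_n^{1/n}\ge|s|^{-1}$$
exists, and that $1+l_n\ge\lambda^n$. Hence
$$Z(t):=\sum_{n\ge0}a_nt^n=(1-t)\sum_{n\ge1}l_nt^{n-1}$$
is finite for $0<t<1/\lambda$, and tends to infinity as $t\uparrow1/\lambda$.

Let $\mu_t$ be the probability measure giving mass $t^n/Z(t)$ to each point of depth $n$. It is
symmetric under $x\to-x$, and
\begin{equation}\label{equation:scaling}
\mu_t(I)=t^n\mu_t(H^nI)\quad\text{for every arc $I$ in an $n$-lap.}
\end{equation}
Let $\mu$ be a weak limit of the $\mu_t$ along a sequence $t\uparrow1/\lambda$. Each point $x$
has a neighborhood covered by $x$ and at most two $n$-laps. Its $\mu_t$-measure is at most
$1/Z(t)+2t^n$, so $\mu\{x\}\le2\lambda^{-n}$ for all $n$. Thus $\mu$ has no atoms. Consequently
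$\mu_t(I)\to\mu(I)$ for every arc $I$, and \eqref{equation:scaling} holds for $\mu$ with
$t=1/\lambda$.

\subsection{No arc is collapsed}

\begin{proposition}[Full support]\label{proposition:support}
If $K$ is not convex then $\mu(I)>0$ for every nonempty open arc $I$.
\end{proposition}
\begin{proof}
The lengths of lids are bounded, so by Lemma~\ref{lemma:bays} each bay $B_L$ has a first iterate
$H^nB_L$ that meets $\ell$. In particular $i$ lies in a bay $B$, with lid $L_0$ say, and $-i$
lies in the bay $-B$. We have $H^nB_L=\pm B$ and $|L|=|s|^n|L_0|$. Since $t<1/\lambda\le|s|$,
$$\mu_t(B_L)=t^n\mu_t(B)\le\frac{|L|}{|L_0|}\,\mu_t(B).$$
Every point of finite depth lies in a bay, because $HX\subset X$ and $X$ misses $\ell$.
Summing over all lids therefore gives $\mu_t(B)\ge|L_0|/\length(\partial C)$. Hence $\mu(B)>0$.

So there is a closed arc $A\subset B$ with $\mu(A)>0$ which has $i$ as an endpoint. We suppose
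that $A$, positively oriented, terminates at $i$. In the other case, reverse the orientation in
what follows.

Choose $x\in I$ as in Lemma~\ref{lemma:approach}, and consider its orbit
$x_n:=\lim_{y\downarrow x}H^ny$. As $A\cup-A$ is compact and misses $X$, there is $N\ge1$ such that
$x_n\notin A\cup-A$ for all $n\ge N$. Choose $y$ so that the arc $I':=(x,y)$ lies in $I$ and in an
$N$-lap. Since $\diam u(I')>0$, it contains a point of finite depth by \eqref{equation:growth}.
Let $n\ge N$ be the least such depth. Then $H^nI'$ is an arc that starts at $x_n$, outside
$A\cup-A$, and passes through $i$ or $-i$. It must therefore contain $A$ or $-A$, and
$\mu(I)\ge\lambda^{-n}\mu(A)>0$.
\end{proof}

\subsection{The linear coordinate}

\begin{proof}[Proof of the Linearization Theorem]
The first assertion is Lemma~\ref{lemma:splitting}.

{\em Existence.} We need a symmetric probability measure $\nu$ on $S^1$, with full support and
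no atoms, such that each branch of $H$ multiplies the measure of arcs by a constant
$\kappa\ge|s|^{-1}$. If $K$ is not convex, take $\nu=\mu$ and $\kappa=\lambda$. If $K$ is convex,
then $u|_{S^1}$ runs once around a convex curve, or once back and forth along a segment. In this
case let $\nu(I)$ be the normalized length of the path $u|_I$, and take $\kappa=|s|^{-1}$.

Then $\sigma(x):=-\pi/2+2\pi\nu([-i,x])$ is a coordinate. In it the branch $\phi_g$ preserves
orientation and multiplies length by $\kappa$, so it has the form $\xi\to\kappa\xi+\theta$.
The formula for $\phi_f$ follows by symmetry, and $\kappa\le2$ since $\phi_g$ is injective on the
interior of $J_g$.

{\em Uniqueness.} Take any linearizing coordinate, with slope $\kappa$. The images of the
$n$-laps under $H^n$ have total length $2\pi\kappa^n$, so $l_n\ge\kappa^n$ and $\lambda\ge\kappa$.
Fix $k$, and let $\epsilon$ be the length of the shortest $k$-lap. The points of depth $<k$ cut an
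open arc of length $b$ into at most $2+b/\epsilon$ pieces, so
$l_{n+k}\le2l_n+2\pi\kappa^n/\epsilon$ for all $n$. Hence $\lambda^k\le\max(2,\kappa^k)$, and taking
$k$ large gives $\kappa=\lambda$.

Finally, let $\sigma,\sigma'$ be two linearizing coordinates. Their difference lifts to a
continuous function $\eta:S^1\to\R$ that vanishes on $\ell$ and satisfies $\eta(-x)=\eta(x)$. It
attains its maximum and minimum on $J_g$, where $\eta\circ\phi_g-\lambda\eta$ is constant. So
$\max\eta-\min\eta\ge\lambda(\max\eta-\min\eta)$. Since $\lambda>1$ we get $\eta=0$. Thus $\sigma$
is unique, and with it $\theta$.
\end{proof}

\section{Cut points}\label{section:cut}

We finish by deducing the Cut Point Theorem of \cite{CW}. The sets $Y,Y'$ below correspond to
the ideal sides of the polygons used there, and the argument is an adaptation of theirs. The
linear coordinate lets us replace harmonic measure by exact lengths.

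A {\em leaf} is a pair of distinct points of $S^1$. If $u$ takes both points to $p$, the external
rays landing at them form with $p$ a curve that separates the plane and meets $K$ only at $p$. So
the images of the two arcs bounded by the leaf meet only at $p$, which is a cut point of $K$ and
of $\Lambda$.

If $\lambda=2$ then $u(J_f)=f\partial K$ and $u(J_g)=g\partial K$, so $\partial K$ is the attractor
$\Lambda$. Also $u(i)=u(-i)$, so $f\Lambda\cap g\Lambda$ is one point. A Jordan curve in $\Lambda$
would then lie in one piece, and could be enlarged by $f^{-1}$ or $g^{-1}$ indefinitely. So there
is none, and $\Lambda$ is a dendrite.

Assume now that $\lambda<2$. Both branches are then injective, and we write $f,g$ also for their
inverses. This defines leaves $w\ell$ for certain words $w$. Put $\ell_f:=\phi_f(\ell)$. Two leaves
{\em cross} if they are disjoint and link. The {\em span} of a leaf in $J_f$ or $J_g$ is the open
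subinterval it bounds. A leaf other than $\ell$ {\em hides} every leaf in the same half whose span
lies in its own (we allow equality). Two leaves {\em interact} if they cross or one hides the
other. A {\em dynamical cut leaf} is one that can be iterated forever, applying the same branch
to both points at each step.

Replacing $s$ by $-s$ preserves $K,fK,gK$ and replaces $H$ by $-H$. So we may assume that
$\ell_f$ either crosses $\ell$ or lies in $J_g$.

\begin{theorem}[Cut points; \cite{CW}]
Under these assumptions there is a shortest word $w$ such that $w\ell$ interacts with $\ell_f$.
Its letters alternate, and:
\begin{enumerate}
\item $w\ell$ either hides $\ell_f$ or crosses it;
\item if it hides $\ell_f$ then $K$ has a cut point, which is the image of a dynamical cut leaf; and
\item if it crosses $\ell_f$ then there are no dynamical cut leaves. If in addition
$u^{-1}(fK)=J_f$, as in Conjecture~A of \cite{CW}, then $K$ is a closed disk.
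\end{enumerate}
\end{theorem}
\begin{proof}
If $u^{-1}(fK)=J_f$, then two points with the same image under $u$ lie in a common half, and their
images under that branch are again identified by $u$. So they form a dynamical cut leaf. Thus the
first part of (3) makes $u$ injective, and implies the second.

If $\ell_f$ crosses $\ell$ then $w$ is empty, and the image of each branch meets each half in a
single interval. The span of a dynamical cut leaf would grow by the factor $\lambda$ at every step,
so there is none.

Otherwise, regard $J:=J_g$ as an interval of length $\pi$. Let $N$ be the span of $\ell_f$, of
length $(2-\lambda)\pi$, and let $A_1$ be the span of $g\ell$. The map $\gamma(x):=g(-x)$ takes the
two components of $J-N$ onto the two components of $J-A_1$, with slope $1/\lambda$, exchanging
left and right. Put $A_{k+1}:=\gamma A_k$ for as long as $A_k$ misses $N$. The $A_k$ are disjoint,
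of length $\pi\lambda^{-k}$. Since $\sum_{k\ge1}\lambda^{-k}>1$, the process stops at some $A_n$
that meets $N$.

Now $A_k$ is the span of $w_k\ell$, where $w_k=gfg\cdots$ has length $k$. By induction, any
other word of length $k\le n$ starting with $g$ gives a leaf with span inside some $A_j$, $j<k$.
So $w=w_n$. The inequality $\sum_{k=1}^n\lambda^{-k}\le1$ rearranges to $\lambda^{-n}\ge2-\lambda$.
Thus $A_n$ is at least as long as $N$, which proves (1).

Each of the sets
$$Y':=J-(N\cup A_1\cup\dots\cup A_{n-1}),\qquad Y:=J-(A_1\cup\dots\cup A_n)$$
has $n+1$ components (some may be points), and $\gamma:Y'\to Y$ is a homeomorphism. If $N\subset A_n$
then $\gamma$ takes distinct components of $Y$ into distinct components of $Y$, so each contains a
periodic point. Any two of these form a dynamical cut leaf, and $u$ takes both to the fixed point
of the contraction $z\to g(-z)$. This proves (2).

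Finally let $w\ell$ cross $\ell_f$, say with $N$ protruding to the right of $A_n$; the other case is
its mirror image. Let $m\subset J$ be a dynamical cut leaf. If $m$ has a point in $A_1$ then
$m\subset\overline{A_1}$, and if not then $\gamma^{-1}m$ is a dynamical cut leaf. By induction, if $m$
has a point in $A_k$ then $m\subset\overline{A_k}$. Each step multiplies the length of the span
by $\lambda$ unless the span contains $A_1$. So after iterating, and using the symmetry, we may
assume that the points of $m$ lie in distinct components of $Y$.

The points of $\gamma^{-1}m$ then lie in distinct components of $Y'$. Neither is in $A_n$, or both
would be in the connected set $\overline{A_n}-N\subset Y'$. Since $N$ meets $A_n$, they lie once more
in distinct components of $Y$. So the orbit of a point $x\in m$ under $\gamma^{-1}$ stays in $Y$.

Let $e$ and $e'$ denote the distance from a point to the left end of its component in $Y$ and $Y'$
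respectively. Then $e'\circ\gamma^{-1}=\lambda e$ on $Y$, and $e\ge e'$ on $Y\cap Y'$. As $e$ is
bounded, it vanishes along the orbit. Thus $x$ is the left end of $J$ or the right end of some
$A_k$. But $\gamma^{-1}$ takes the right end of $A_k$ to that of $A_{k-1}$, the right end of $A_1$ to
the left end of $J$, and this to the right end of $N$, where $e>0$. This contradiction proves (3).
\end{proof}

\end{document}
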